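\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[Th]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\allowdisplaybreaks

\begin{document}
\title[Sharp rates for implicit approximations]
{Sharp rates of convergence of the implicit Euler scheme for monotone
stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Implicit Euler approximations of monotone stochastic evolution equations
are studied without assuming any regularity of the solution. For strongly
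monotone Lipschitz coefficients which are H\"older continuous in time,
the error is estimated from above and from below by a $K$-functional of
the diffusion term. This gives a necessary and sufficient condition for
each order of convergence. For degenerate and singular drifts of gradient
type, the order $1/2$ is obtained from a condition on the coefficients
alone. Quasilinear, $p$-Laplace, porous media and fast diffusion equations
serve as examples.
\end{abstract}
\maketitle

\section{Introduction}

Let $V\hookrightarrow H\equiv H^*\hookrightarrow V^*$ be a Gelfand triple,
with $V$ a separable reflexive real Banach space and $H$ a Hilbert space.
We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of
$H$, and $\la\cdot,\cdot\ra$ for the pairing of $V$ and $V^*$. Given
finitely or countably many independent Wiener processes $W^k$, we consider
\begin{equation}\label{eq}
u(t)=u_0+\int_0^tA(s,u(s))\,ds+\sum_k\int_0^tB_k(s,u(s))\,dW^k(s),
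\quad t\in[0,T],
\end{equation}
where the random operators $A(s,\cdot)$ and $B_k(s,\cdot)$ map $V$ into
$V^*$ and $H$. Under the usual monotonicity, coercivity, growth and
hemicontinuity conditions there is a unique solution \cite{KR}. The
convergence of the implicit Euler approximations $u_i\approx u(t_i)$,
$t_i=i\tau$, $\tau=T/m$, is studied in \cite{GM1}.

A rate of convergence was obtained by Gy\"ongy and Millet in \cite{GM2}.
They take a strongly monotone pair $(A,B)$ of Lipschitz operators, with
$B$ H\"older continuous of exponent $\nu\le1/2$ in time, and they
\emph{assume} that the solution satisfies
\begin{gather}
E|u(t)-u(s)|_V^2\le C|t-s|^{2\nu},\tag{T2}\\
E\sup_{t\le T}|u(t)|_V^2<\infty.\tag{T3}
\end{gather}
Their main result, \cite[Theorem 3.4]{GM2}, is the estimate of order $\nu$
\begin{equation}\label{GM}
E\max_{i\le m}|u(t_i)-u_i|^2+\tau E\sum_{i\le m}|u(t_i)-u_i|_V^2
\le C\tau^{2\nu}.
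\end{equation}
If $A$ has linear growth but is not Lipschitz, they get the order $\nu/2$.

Hypotheses on the solution also appear in later work. They are used for
space-time schemes in \cite{GM3}. Kruse and Weiske \cite{KW}, for the BDF2
scheme, weaken H\"older continuity to finite $q$-variation, and note that
they cannot avoid an assumption of this kind. For the stochastic
$p$-Laplace equation, Breit, Hofmanov\'a and Loisel \cite{BHL} reach every
order below $1/2$ by using random grids. Diening, Hofmanov\'a and Wichmann
\cite{DHW} reach the order $1/2$ for time averages of $u$, with a scheme
driven by averaged increments of $W$. The time regularity which they
require is available for $p\ge2$ in convex domains, and their passage to
point values costs a logarithm. Error estimates for gradient
discretizations of Leray--Lions equations are given in \cite{LZ}, and
convergent schemes for porous media equations in \cite{BGV}. All these
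later papers also discretize in space, which we do not. In finite
dimensions, Eisenmann, Kov\'acs, Kruse and Larsson \cite{EKKL} prove the
order $1/4$ for subgradient drifts, and the order $(1+\alpha)/4$ for
$\alpha$-H\"older gradients with additive noise.

Our first aim is to remove (T2) and (T3) and to find what determines the
rate. Let $\cE(\tau)$ be the left side of \eqref{GM}, with the sum replaced
by a time integral, since $u(t)\in V$ is now known only for almost every
$t$. Set
\begin{equation}\label{K}
\cK(\tau)=E\int_0^T\sum_k\inf_{v\in V}
\big(|B_k(t,u(t))-v|^2+\tau|v|_V^2\big)\,dt .
\end{equation}
Under the conditions of \cite{GM2} on the data, with $A$ also H\"older
continuous in time, we prove in Theorem \ref{main} that
\[
C^{-1}\big(\cK(\tau)+\tau^{2\nu}\big)\le\cE(\tau)+\tau^{2\nu}
\le C\big(\cK(\tau)+\tau^{2\nu}\big).
\]
Moreover, up to a constant factor and the term $\tau^{2\nu}$, no process
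which is constant between grid points approximates $u$ better than the
scheme. For $\nu=1/2$ it follows that
\begin{equation}\label{iff}
\cE(\tau)=O(\tau)\quad\Longleftrightarrow\quad
E\int_0^T\sum_k|B_k(t,u(t))|_V^2\,dt<\infty .
\end{equation}
Time regularity of $A$ is not required in \cite[Theorem 3.4]{GM2}, but it
cannot be omitted once (T2) is dropped (Section \ref{slow}). For $A$ merely
measurable in time, Remark \ref{noT3} gives \eqref{GM} without (T3).

Our second aim is to treat drifts which are neither Lipschitz nor strongly
monotone, without halving the order. Theorem \ref{main2} gives the order
$1/2$, uniformly over the grid points and with no logarithm, under
conditions on the data only. It covers $p$-Laplace equations with
$1<p<\infty$ in arbitrary bounded domains. It also covers porous media and
fast diffusion equations, for which we know of no earlier rate.

The upper estimates build on the deterministic error analysis of Rulla
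\cite{Ru} and of Nochetto, Savar\'e and Verdi \cite{NSV}. From there we
take the piecewise linear interpolation, the inequality for angle-bounded
operators and the comparison of consecutive steps. This method was carried
over to stochastic equations in $\RR^d$ in \cite{EKKL}, and related time
regularity estimates for \eqref{eq} are found in \cite{BH}. We apply it to
an auxiliary equation driven by a $V$-valued martingale, and we place the
noise inside the angle-boundedness inequality, where it contributes only a
second difference. The lower estimate comes from a Fourier expansion of the
equation on each time step.

Section 2 contains the assumptions and the scheme, Section 3 the theorems
and their proofs, and Section 4 the examples. The letters $c$ and $C$
stand for positive constants which do not depend on $\tau$.

\section{Preliminaries and the implicit scheme}

We work on a complete probability space with a filtration $(\cF_t)$
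satisfying the usual conditions. The sequence $W=(W^k)$ is adapted, and
its increments after time $s$ are independent of $\cF_s$. The norm of
$\ell_2(H)$ is denoted by $\|\cdot\|$. We write $g\,dW=\sum_kg_k\,dW^k$,
and $|x|_V=\infty$ for $x\in H\setminus V$. The mappings $A$ and
$B=(B_k)$, from $[0,T]\times\Omega\times V$ into $V^*$ and $\ell_2(H)$, are
progressively measurable.

Fix $p\in(1,\infty)$, $q=p/(p-1)$, $\nu\in(0,1/2]$, constants
$\lambda,K>0$, an integrable random variable $\eta\ge1$ and a progressively
measurable process $f$ with $0\le f\le\eta$. Put
\[
U(v)=\eta+|v|^2+|v|_V^p .
\]
Fix also a continuous pseudometric $\rho$ on $V$; the choice $\rho=0$ is
allowed. The following inequalities are required for all $\omega$, all
$r,s,t\in[0,T]$ and all $u,v,w,n\in V$.

\medskip
\noindent{\bf (H1)} ({\it Monotonicity})
\begin{gather}
2\la u-v,A(t,u)-A(t,v)\ra+\|B(t,u)-B(t,v)\|^2+\lambda\rho^2(u,v)
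\le K|u-v|^2,\label{mon}\\
\|B(t,u)-B(t,v)\|^2\le K\big(\rho^2(u,v)+|u-v|^2\big).\label{lipB}
\end{gather}

\noindent{\bf (H2)} ({\it Coercivity and growth}) The operator $A(t,\cdot)$
is hemicontinuous, $u_0$ is $\cF_0$-measurable, $EU(u_0)<\infty$, and
\begin{gather}
2\la v,A(t,v)\ra+\|B(t,v)\|^2+\lambda|v|_V^p\le K|v|^2+f(t),\label{coer}\\
|A(t,v)|_{V^*}^q\le K|v|_V^p+f(t).\notag
\end{gather}

\noindent{\bf (H3)} ({\it Time regularity of $B$})
$\ \|B(t,v)-B(s,v)\|^2\le K|t-s|^{2\nu}U(v)$.

\medskip
\noindent{\bf (H4)} ({\it Three-point condition}) There are $\sigma\ge0$
and a continuous function $\Gamma:V\times V\to[0,\infty)$, convex in its
second variable and with $\Gamma(w,0)=0$, such that
\begin{align*}
&\la u-w-n,A(t,u)-A(s,v)\ra+\sigma\la v-w,A(s,v)-A(r,w)\ra
+\lambda\rho^2(u,v)\\
&\qquad\le\Gamma(w,n)+K\big(|u-v|^2+|v-w|^2\big)\\
&\qquad\quad+K(|t-s|+|s-r|)^{2\nu}\big(U(u)+U(v)+U(w)\big).
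\end{align*}

For $n=0$, (H4) is a variant of the angle-boundedness used in
\cite{NSV,EKKL}. All the conditions survive if $\lambda$ is decreased or
$K$ increased, and we do this without comment. By (H2) and Young's
inequality,
\begin{equation}\label{growth}
|A(t,v)|_{V^*}^q+\|B(t,v)\|^2\le CU(v).
\end{equation}
In the first theorem we use the following condition in place of (H4).

\medskip
\noindent{\bf (L)} ({\it Lipschitz case}) We have $p=2$,
$\rho(u,v)=|u-v|_V$, and
\[
|A(t,u)-A(t,v)|_{V^*}\le K|u-v|_V,\qquad
|A(t,v)-A(s,v)|_{V^*}^2\le K|t-s|^{2\nu}U(v).
\]
Conditions (C1)--(C4) and (T1) of \cite{GM2}, together with the last
inequality, imply (H1)--(H3) and (L).

\begin{Lem}\label{three}
{\rm(a)} Conditions {\rm(H1)} and {\rm(L)} imply {\rm(H4)} with
$\Gamma(w,n)=C|n|_V^2$.

{\rm(b)} Let $A=-\Phi'$, where $\Phi:V\to\RR$ is convex, continuous and
G\^ateaux differentiable. Suppose that
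\[
\lambda\rho^2(u,v)\le\Psi(u,v):=\Phi(u)-\Phi(v)-\la u-v,\Phi'(v)\ra ,
\]
which is always true for $\rho=0$. Then {\rm(H4)} holds with
$\Gamma(w,n)=\Phi(w+n)+\Phi(w-n)-2\Phi(w)$.
\end{Lem}

\begin{proof}
(a) Let $Z=(|t-s|+|s-r|)^{2\nu}(U(u)+U(v)+U(w))$. By \eqref{mon}, (L) and
Young's inequality,
\begin{align*}
\la u-v,A(t,u)-A(s,v)\ra&\le-\tfrac\lambda4|u-v|_V^2+K|u-v|^2+CZ,\\
\la v-w-n,A(t,u)-A(s,v)\ra&\le\tfrac\lambda8|u-v|_V^2
+C_1\big(|v-w|_V^2+|n|_V^2+Z\big),\\
\la v-w,A(s,v)-A(r,w)\ra&\le-\tfrac\lambda4|v-w|_V^2+K|v-w|^2+CZ.
\end{align*}
Add the first two lines to $\sigma=4C_1/\lambda$ times the third.

(b) We have $\Psi\ge0$, and direct computation gives
\begin{gather*}
\la u-w-n,A(u)-A(v)\ra+\Psi(u,v)=\Psi(w+n,v)-\Psi(w+n,u),\\
\Psi(w+n,v)+\Psi(w-n,v)=2\Psi(w,v)+\Gamma(w,n),\\
\Psi(w,v)+\Psi(v,w)=-\la v-w,A(v)-A(w)\ra .
\end{gather*}
These identities yield (H4) with $\sigma=2$.
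\end{proof}

A solution of \eqref{eq} is a continuous adapted $H$-valued process which
belongs to $L_p(\Omega\times[0,T];V)\cap L_2(\Omega\times[0,T];H)$ and
satisfies \eqref{eq} in $V^*$. We use the following classical result, see
\cite{KR} or \cite[Section 4.2]{LR}.

\begin{Th}\label{exist}
Assume {\rm(H1)} and {\rm(H2)}, where $f\le\eta$ may be relaxed to
$E\int_0^Tf\,dt<\infty$. Then \eqref{eq} has a unique solution,
$E\sup_t|u(t)|^2<\infty$, and
\[
\sup_{t\le T}E|u(t)|^2+E\int_0^T|u|_V^p\,dt
\le C(\lambda,K,T)\Big(E|u_0|^2+E\int_0^Tf\,dt\Big).
\]
It\^o's formula for the square of the $H$-norm holds for solutions of such
equations and for their differences.
\end{Th}

\noindent{\bf Approximation scheme.}
Let $\tau=T/m\le\min\{1/4,1/(2K)\}$, $t_i=i\tau$ and $I_i=[t_i,t_{i+1})$.
For $0\le i<m$ set
\[
A_i(v)=\frac1\tau\int_{I_i}A(s,v)\,ds,\qquad
B^{i+1}(v)=\frac1\tau\int_{I_i}B(s,v)\,ds,\qquad B^0=0 .
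\]
The scheme, which is that of \cite{GM2}, starts from $u_0$ and reads
\begin{equation}\label{scheme}
u_{i+1}=u_i+\tau A_i(u_{i+1})+B^i(u_i)\big(W(t_{i+1})-W(t_i)\big).
\end{equation}
We also put $A_{-1}=A(0,\cdot)$, regarded as the average over
$I_{-1}=\{0\}$. Whenever $t$ and $i$ occur together, $i$ is the index with
$t\in I_i$, and $\theta=(t-t_i)/\tau$. With this convention the error is
\[
\cE(\tau)=E\max_{0\le j\le m}|u(t_j)-u_j|^2
+E\int_0^T\rho^2(u(t),u_{i+1})\,dt .
\]

\begin{Lem}\label{apriori}
Assume {\rm(H1)} and {\rm(H2)}.

{\rm(a)} The equation $z_0-\tau A(0,z_0)=u_0$ has a unique $V$-valued
solution. It is $\cF_0$-measurable, $E|z_0-u_0|^2\le C\tau$ and
$EU(z_0)\le C$.

{\rm(b)} Let $v_0$ be $u_0$ or $z_0$, and consider the recursion
\[
v_{i+1}=v_i+\tau A_i(v_{i+1})+\int_{I_i}g\,dW .
\]
Here either $g=B^i(v_i)$ on $I_i$, or $g$ is a given progressively
measurable process with $E\int_0^T\|g\|^2dt\le K_0$. There is a unique
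adapted $V$-valued solution, and
\[
\tau\sum_{i=0}^mEU(v_i)+\sum_{i<m}E|v_{i+1}-v_i|^2+E\int_0^T\|g\|^2dt\le C,
\]
where in the second case $C$ depends on $g$ only through $K_0$.
\end{Lem}

\begin{proof}
The maps $v\mapsto v-\tau A_i(v)$ from $V$ to $V^*$ are strictly monotone,
hemicontinuous and coercive. By the Browder--Minty theorem they are
bijective. Their inverses are weak limits of Galerkin approximations, which
gives the measurability; cf.\ \cite{GM1}.

(a) By (H2) and Young's inequality,
\[
2|z_0-u_0|^2=2\tau\la z_0-u_0,A(0,z_0)\ra
\le\tau\big(-\tfrac\lambda2|z_0|_V^p+2K|z_0-u_0|^2+CU(u_0)\big).
\]
Since $2K\tau\le1$, both estimates follow.

(b) If $y\in V$, $x\in H$, $a\in V^*$ and $y-\tau a=x$, then
\begin{equation}\label{id}
|y|^2+|y-x|^2=|x|^2+2\tau\la y,a\ra .
\end{equation}
With $\mu_i=\int_{I_i}g\,dW$, this identity, \eqref{coer} and Jensen's
inequality give
\begin{align*}
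(1-K\tau)|v_{i+1}|^2+|v_{i+1}-v_i-\mu_i|^2
&+\tau\|B^{i+1}(v_{i+1})\|^2+\lambda\tau|v_{i+1}|_V^p\\
&\le|v_i+\mu_i|^2+\tau\eta .
\end{align*}
By induction all terms are integrable, and
$E|v_i+\mu_i|^2=E|v_i|^2+E|\mu_i|^2$. We sum over $i$. In the first case
$E|\mu_i|^2=\tau E\|B^i(v_i)\|^2$ cancels against the left side, and in the
second case $\sum_iE|\mu_i|^2\le K_0$. The discrete Gronwall lemma bounds
$\tau\sum_iEU(v_i)$ and $\sum_iE|v_{i+1}-v_i-\mu_i|^2$. By \eqref{growth},
$\sum_iE|\mu_i|^2\le C$ also in the first case.
\end{proof}

\section{Convergence results}

We begin with Lipschitz coefficients. Recall $\cK(\tau)$ from \eqref{K},
and let
\[
\cD(\tau)=\inf\Big\{E\int_0^T|u(t)-v_i|_V^2\,dt:\
v_0,\dots,v_{m-1}\in L_2(\Omega;V)\Big\}
\]
be the error of best approximation of $u$ by step processes, adapted or not.

\begin{Th}\label{main}
Assume {\rm(H1)--(H3)} and {\rm(L)}. Then for all sufficiently large $m$
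\begin{equation}\label{twosided}
\cD(\tau)\le\cE(\tau)\le C\big(\cK(\tau)+\tau^{2\nu}\big),\qquad
\cK(\tau)\le C\big(\cD(\tau)+\tau^{2\nu}\big).
\end{equation}
If $A$ and $B$ do not depend on $t$, and $B(u)$ does not vanish almost
everywhere, then the terms $\tau^{2\nu}$ can be omitted, and
$\cE(\tau)\ge c\tau$.
\end{Th}

\begin{Cor}\label{cor}
Assume {\rm(H1)--(H3)} and {\rm(L)}, and let $0<\alpha\le\nu$. Then
$\cE(\tau)=O(\tau^{2\alpha})$ if and only if $\cK(\tau)=O(\tau^{2\alpha})$.
If $\nu=1/2$, then \eqref{iff} holds.
\end{Cor}

The upper estimates of this paper rest on the next proposition, for which
we need some notation. Let $g$ be a progressively measurable
$\ell_2(H)$-valued process, let $N(t)=\int_0^tg\,dW$, and suppose that
\begin{equation}\label{adm}
E\int_0^T\|g\|^2dt\le K_0,\qquad E|N(T)|_V^p<\infty .
\end{equation}
Then $N(t)=E(N(T)\,|\,\cF_t)$ is bounded in $L_p(\Omega;V)$. Starting from
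$z_0$ of Lemma \ref{apriori}(a), define
\begin{equation}\label{zi}
z_{i+1}=z_i+\tau A_i(z_{i+1})+\Delta N_i,\qquad
\Delta N_i=N(t_{i+1})-N(t_i).
\end{equation}
Let the interpolation error of $N$ be split in any way as
\begin{equation}\label{split}
n(t):=N(t)-N(t_i)-\theta\Delta N_i=\theta n_1(t)+(1-\theta)n_2(t)+n_3(t),
\end{equation}
with measurable $V$-valued processes $n_1,n_2,n_3$. Set
\begin{align*}
\Theta&=E\int_0^T\big[\Gamma(z_i,2\Delta N_i)+\theta\Gamma(z_{i+1},n_1)
+(1-\theta)\Gamma(z_i,n_2)\big]dt
+\Big(E\int_0^T|n_3|_V^p\,dt\Big)^{1/p},\\
R_1&=E\int_0^T\|B(t,u(t))-g(t)\|^2dt,\qquad
R_2=E\int_0^T\|B^i(z_i)-g(t)\|^2dt .
\end{align*}

\begin{Prop}\label{key}
Assume {\rm(H1)--(H4)} and \eqref{adm}. Then
\[
\cE(\tau)\le C\big(\tau^{2\nu}+\Theta+\min\{R_1,R_2\}\big),
\]
where $C$ does not depend on the splitting, and depends on $g$ only
through $K_0$.
\end{Prop}

\begin{proof}
Put $\varepsilon=\tau^{2\nu}+\Theta$, so that $\tau\le\varepsilon$. By
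Theorem \ref{exist}, applied to the pair $(A,g)$, the equation
\[
z(t)=z_0+\int_0^tA(s,z(s))\,ds+N(t)
\]
has a unique solution. With $\Delta z_i=z_{i+1}-z_i$, that theorem and
Lemma \ref{apriori} give
\begin{equation}\label{bounds}
E\int_0^TU(z(t))\,dt+\tau\sum_{i=0}^mEU(z_i)+\sum_{i<m}E|\Delta z_i|^2\le C .
\end{equation}
We first estimate the increments of $(z_i)$. Then we compare $z$ with
$(z_i)$, $u$ with $z$, and $(u_i)$ with $(z_i)$.

\smallskip
\emph{Step 1.} For $0\le i<m$ let
\begin{gather*}
a_i=A_i(z_{i+1})-A_{i-1}(z_i),\qquad d_i=\la\Delta z_i,a_i\ra,\\
r_i=K|\Delta z_i|^2+4K\tau^{2\nu}\big(U(z_i)+U(z_{i+1})\big),\qquad
D_i=r_i-d_i .
\end{gather*}
By \eqref{bounds}, $\tau\sum_iEr_i\le C\tau^{2\nu}$. Use (H4) with
$u=z_{i+1}$, $v=w=z_i$, $r=s$, and average over $t\in I_i$ and
$s\in I_{i-1}$. For every $h\in V$ we get
\begin{equation}\label{incr}
\la\Delta z_i-h,a_i\ra+\lambda\rho^2(z_{i+1},z_i)\le\Gamma(z_i,h)+r_i .
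\end{equation}
The choice $h=0$ shows that $D_i\ge\lambda\rho^2(z_{i+1},z_i)\ge0$.

Let $\delta_i=\tau A_i(z_{i+1})$. Then $\delta_{-1}=z_0-u_0$ and
$\delta_i=\Delta z_i-\Delta N_i$ for $i\ge0$, so all $\delta_i$ belong to
$V$. By \eqref{incr} with $h=2\Delta N_i$,
\begin{align*}
|\delta_i|^2-|\delta_{i-1}|^2&\le2(\delta_i,\delta_i-\delta_{i-1})
=\tau d_i+\tau\la\Delta z_i-2\Delta N_i,a_i\ra\\
&\le\tau\big(-D_i+2r_i+\Gamma(z_i,2\Delta N_i)\big).
\end{align*}
Summing over $i$ and using $E|\delta_{-1}|^2\le C\tau$, we obtain
\begin{equation}\label{step1}
\lambda\tau\sum_{i<m}E\rho^2(z_{i+1},z_i)\le\tau\sum_{i<m}ED_i
\le C\varepsilon .
\end{equation}

\emph{Step 2.} Let
\[
x(t)=z(t)-\theta z_{i+1}-(1-\theta)z_i-n(t)
=z(t)-z_i-\theta\delta_i-N(t)+N(t_i),
\]
and $x(T)=z(T)-z_m$. Then $x(0)=0$, and $x$ is absolutely continuous in
$V^*$ with $x'(t)=A(t,z(t))-A_i(z_{i+1})$. Almost surely
$x\in L_p(0,T;V)$, and $E\int_0^T|x'|_{V^*}^qdt\le C$ by \eqref{growth} and
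\eqref{bounds}. Hence, path by path, $|x|^2$ is absolutely continuous with
derivative $2\la x,x'\ra$. No adaptedness of $x$ is needed here.

By \eqref{split},
\[
x=\theta(z-z_{i+1}-n_1)+(1-\theta)(z-z_i-n_2)-n_3 .
\]
We apply (H4) twice with $u=z(t)$ and $v=z_{i+1}$: first with $w=z_{i+1}$,
$n=n_1$, $r=s$, and then with $w=z_i$, $n=n_2$. We average over $s\in I_i$,
and in the second case also over $r\in I_{i-1}$. Since
$-(1-\theta)d_i\le D_i$, this gives
\begin{align*}
\la x,x'\ra+\lambda\rho^2(z,z_{i+1})
&\le\sigma D_i+\theta\Gamma(z_{i+1},n_1)+(1-\theta)\Gamma(z_i,n_2)
+|n_3|_V|x'|_{V^*}\\
&\quad+K|z-z_{i+1}|^2+Cr_i+C\tau^{2\nu}U(z).
\end{align*}
Here $|z-z_{i+1}|^2\le3(|x|^2+|\Delta z_i|^2+|n|^2)$. Moreover
\begin{equation}\label{bridge}
n(t)=\int_{I_i}(\mathbf 1_{s\le t}-\theta)\,g(s)\,dW(s),
\end{equation}
so that $E\int_0^T|n|^2dt\le K_0\tau$. By \eqref{bounds}, \eqref{step1} and
H\"older's inequality, the right side above is therefore at most $3K|x|^2$
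plus a non-negative process whose integral over $\Omega\times[0,T]$ is at
most $C\varepsilon$. Gronwall's lemma, applied to each path, yields
\begin{equation}\label{step2}
E\sup_{t\le T}|x(t)|^2+E\int_0^T\rho^2(z(t),z_{i+1})\,dt\le C\varepsilon .
\end{equation}
Together with \eqref{step1} and $z-z_i=x+\theta\Delta z_i+n$, this gives
\[
E\int_0^T\big(\rho^2(z,z_i)+|z-z_i|^2\big)dt\le C\varepsilon .
\]
By (H3), $\|B(t,z_i)-B^i(z_i)\|^2\le C\tau^{2\nu}U(z_i)$ for $i\ge1$. For
$i=0$ this quantity is at most $CU(z_0)$, on an interval of length $\tau$.
Using \eqref{lipB} we conclude that
\begin{equation}\label{Bz}
E\int_0^T\|B(t,z(t))-B^i(z_i)\|^2dt\le C\varepsilon .
\end{equation}

\emph{Step 3.} For $y=u-z$ we have $E|y(0)|^2\le C\tau$ and
\begin{align*}
d|y|^2&=\big(2\la y,A(t,u)-A(t,z)\ra+\|B(t,u)-g\|^2\big)\,dt\\
&\quad+2\sum_k\big(y,B_k(t,u)-g_k\big)\,dW^k .
\end{align*}
By \eqref{mon} the drift is at most
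$K|y|^2-\lambda\rho^2(u,z)+\|B(t,u)-g\|^2$. The Davis inequality and
Gronwall's lemma give
\begin{equation}\label{step3}
E\sup_{t\le T}|y(t)|^2+E\int_0^T\rho^2(u,z)\,dt\le C(\tau+R_1).
\end{equation}
From \eqref{lipB}, \eqref{Bz} and \eqref{step3} we get
$R_2\le C(\varepsilon+R_1)$.

For the converse inequality let $c_0=\lambda/(2K)$ and write
\[
\|B(t,u)-g\|^2\le(1+c_0)\|B(t,u)-B(t,z)\|^2+(1+c_0^{-1})\|B(t,z)-g\|^2 .
\]
By (H1) the drift is then at most
$C|y|^2-\frac\lambda2\rho^2(u,z)+C\|B(t,z)-g\|^2$. By \eqref{Bz},
$E\int_0^T\|B(t,z)-g\|^2dt\le C(\varepsilon+R_2)$. Taking expectations and
using Gronwall's lemma, we find
$E\int_0^T(|y|^2+\rho^2(u,z))\,dt\le C(\varepsilon+R_2)$. Now \eqref{lipB}
gives $R_1\le C(\varepsilon+R_2)$. Thus
\begin{equation}\label{R12}
R_1+R_2\le C\big(\varepsilon+\min\{R_1,R_2\}\big).
\end{equation}

\emph{Step 4.} Put $e_i=u_i-z_i$, $\rho_i=\rho(u_i,z_i)$,
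$G_i=B^i(u_i)-B^i(z_i)$ and $\mu_i=\int_{I_i}(B^i(u_i)-g)\,dW$. Then
\[
e_{i+1}-\tau\big(A_i(u_{i+1})-A_i(z_{i+1})\big)=e_i+\mu_i .
\]
By \eqref{id}, \eqref{mon} and Jensen's inequality,
\begin{equation}\label{disc}
(1-K\tau)|e_{i+1}|^2+\tau\|G_{i+1}\|^2+\lambda\tau\rho_{i+1}^2
\le|e_i|^2+2(e_i,\mu_i)+|\mu_i|^2 .
\end{equation}
We have $G_0=0$. Splitting $B^i(u_i)-g=G_i+(B^i(z_i)-g)$ with the weight
$c_0$, and using \eqref{lipB}, we get
\[
E|\mu_i|^2\le\tau E\|G_i\|^2
+\tfrac\lambda2\tau E(\rho_i^2+|e_i|^2)\mathbf 1_{i\ge1}
+CE\int_{I_i}\|B^i(z_i)-g\|^2dt .
\]
Take expectations in \eqref{disc} and sum. The terms with $G_i$ telescope,
and those with $\rho_i$ are absorbed by the left side. The discrete Gronwall
lemma, followed by \eqref{lipB} for the last sum below, gives
\[
\max_{i\le m}E|e_i|^2+\tau\sum_{i=1}^mE\rho_i^2+\sum_{i<m}E|\mu_i|^2
\le C(E|e_0|^2+R_2).
\]
By the Davis inequality,
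\[
2E\max_{j\le m}\Big|\sum_{i<j}(e_i,\mu_i)\Big|
\le\tfrac12E\max_{i\le m}|e_i|^2+C\sum_{i<m}E|\mu_i|^2 .
\]
Summing \eqref{disc} again, now taking the maximum before the expectation,
we arrive at
\begin{equation}\label{step4}
E\max_{i\le m}|e_i|^2+\tau\sum_{i=1}^mE\rho_i^2\le C(E|e_0|^2+R_2).
\end{equation}

Finally, $E|e_0|^2\le C\tau$ and $u(t_i)-u_i=y(t_i)+x(t_i)-e_i$. The
proposition follows from \eqref{step2}, \eqref{step3}, \eqref{R12},
\eqref{step4} and the triangle inequality for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
We first reduce to the case where $V$ is a Hilbert space. A Lipschitz map
from a separable Banach space into a reflexive one has a point of G\^ateaux
differentiability \cite[Theorem 6.42]{BL}. Let $A':V\to V^*$ be such a
derivative of $A(0,\cdot)$, for one fixed $\omega$. It is bounded and
linear, and \eqref{mon} gives
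\[
\lambda|v|_V^2\le K|v|^2-2\la v,A'v\ra\le C|v|_V^2 .
\]
So $V$ has an equivalent Hilbert norm. Passing to it only changes constants.

Let $\Lambda\ge c>0$ be the self-adjoint operator in $H$ with
$D(\Lambda^{1/2})=V$ and $|v|_V=|\Lambda^{1/2}v|$. Then
$|x|_{V^*}=|\Lambda^{-1/2}x|$, and for $x\in H$
\[
Q_\tau(x):=\inf_{v\in V}\big(|x-v|^2+\tau|v|_V^2\big)
=\big(\tau\Lambda(1+\tau\Lambda)^{-1}x,x\big).
\]
The infimum is attained at $v=(1+\tau\Lambda)^{-1}x$. By the spectral
theorem,
\begin{equation}\label{Q}
c\tau|x|^2\le Q_\tau(x)\le|x|^2,\qquad
\tau^{-1}Q_\tau(x)\uparrow|x|_V^2\quad\text{as }\tau\downarrow0 .
\end{equation}
Write $a(t)=A(t,u(t))$ and $b(t)=B(t,u(t))$. Quadratic forms are extended
to sequences by summing over $k$, so that $\cK(\tau)=E\int_0^TQ_\tau(b)\,dt$.

\smallskip
\emph{Upper estimate.} The inequality $\cD\le\cE$ is clear. Take
$g_k=(1+\tau\Lambda)^{-1}b_k$. Then $\|g\|\le\|b\|$ and
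\[
R_1+\tau E\int_0^T|g|_V^2\,dt=\cK(\tau)<\infty .
\]
In particular \eqref{adm} holds with $K_0=E\int_0^T\|b\|^2dt$. Choose
$n_1=n_2=n$ and $n_3=0$. By \eqref{bridge} and It\^o's isometry in $V$,
both $E|\Delta N_i|_V^2$ and $E|n(t)|_V^2$ are at most
$E\int_{I_i}|g|_V^2ds$. With $\Gamma$ from Lemma \ref{three}(a) we get
$\Theta\le C\cK(\tau)$, and Proposition \ref{key} gives the upper estimate.

\smallskip
\emph{Lower estimate.} Fix $I=I_i$. Let $\bar u$ be the average of $u$ over
$I$, and let $\bar a=A(t_i,\bar u)$, $\bar b=B(t_i,\bar u)$. For $j\ge1$ put
\[
\beta_j=\frac{2\pi j}{\tau},\qquad
\psi_j(t)=\sqrt{2/\tau}\,\sin\beta_j(t-t_i),\qquad
\chi_j(t)=\sqrt{2/\tau}\,\cos\beta_j(t-t_i).
\]
These functions are orthonormal in $L_2(I)$ and have mean zero, and $\psi_j$
vanishes at the ends of $I$. Integration by parts in \eqref{eq} gives, in
$V^*$,
\begin{equation}\label{fourier}
\int_I\psi_jb\,dW=-\beta_j\int_I\chi_j(u-\bar u)\,dt
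-\int_I\psi_j(a-\bar a)\,dt .
\end{equation}
We measure this identity in the Hilbert norm
$[x]_j=|\Lambda^{1/2}(\Lambda^2+\beta_j^2)^{-1/2}x|$, which satisfies
$[x]_j\le|x|_{V^*}$ and $\beta_j[x]_j\le|x|_V$. It\^o's isometry, and
Bessel's inequality in $L_2(I;V)$ and $L_2(I;V^*)$, yield
\begin{equation}\label{bessel}
\sum_jE\int_I\psi_j^2[b]_j^2\,dt
\le2E\int_I\big(|u-\bar u|_V^2+|a-\bar a|_{V^*}^2\big)dt .
\end{equation}

For $s>0$ the sum $\sum_{j\ge1}s/(s^2+4\pi^2j^2)$ is at most
$\min\{s/24,1/4\}$. It is at least $c\min\{s,1\}$, as one sees from the
terms with $j\le\max\{s,1\}$. Applying this with $\tau\Lambda$ in place of
$s$, we get
\[
c\tau Q_\tau(x)\le\sum_j[x]_j^2\le\tfrac\tau4|x|^2,\qquad x\in H .
\]
Since $\int_I\psi_j^2dt=1$ and $\psi_j^2\le2/\tau$, it follows that, path by
path,
\[
c\tau Q_\tau(\bar b)\le\sum_j\int_I\psi_j^2[\bar b]_j^2\,dt
\le2\sum_j\int_I\psi_j^2[b]_j^2\,dt+\int_I\|b-\bar b\|^2dt .
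\]
Also $Q_\tau(b)\le2Q_\tau(\bar b)+2\|b-\bar b\|^2$. Hence by \eqref{bessel},
and then by (L), \eqref{lipB} and (H3),
\begin{align*}
E\int_IQ_\tau(b)\,dt
&\le CE\int_I\big(|u-\bar u|_V^2+|a-\bar a|_{V^*}^2+\|b-\bar b\|^2\big)dt\\
&\le CE\int_I\big(|u-\bar u|_V^2+\tau^{2\nu}U(u)\big)dt .
\end{align*}
The averages $\bar u$ attain the infimum defining $\cD(\tau)$, so summation
over $i$ completes the proof of \eqref{twosided}.

If $A$ and $B$ do not depend on $t$, the term $\tau^{2\nu}U(u)$ is absent
from the last display. The upper estimate then holds with $\nu=1/2$, and
$\tau\le C\cK(\tau)$ by \eqref{Q} unless $b=0$ almost everywhere. This proves
the last assertion of the theorem. The corollary follows from
\eqref{twosided}, \eqref{Q} and monotone convergence.
\end{proof}

\begin{rk}\label{noT3}
Condition (T2) implies $\cD(\tau)\le C\tau^{2\nu}$, so under (T2) Theorem
\ref{main} gives back \eqref{GM}. In fact \eqref{GM} then holds without (T3)
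even if the time regularity of $A$ is deleted from (L). To see this, repeat
Step 4 with $z_i=u(t_i)$ and $g=B(\cdot,u)$; that step uses neither (H4) nor
the second condition in \eqref{adm}. We have $e_0=0$, and
$R_2\le C\tau^{2\nu}$ by (T2), \eqref{lipB}, \eqref{growth} and (H3). The
recursion \eqref{zi} acquires the term
\[
\tau\varphi_i=\int_{I_i}\big(A(s,u(s))-A(s,u(t_{i+1}))\big)ds,\qquad
\tau\sum_iE|\varphi_i|_{V^*}^2\le C\tau^{2\nu}.
\]
This adds at most
$\frac\lambda4\tau\rho_{i+1}^2+\frac4\lambda\tau|\varphi_i|_{V^*}^2$ to the
right side of \eqref{disc}. The first part is absorbed, and \eqref{step4}
becomes \eqref{GM}.
\end{rk}

We now drop condition (L). Let $\xi_k$ be independent standard normal
variables on an auxiliary probability space with expectation $E'$, and put
$X(t,v)=\sum_k\xi_kB_k(t,v)$. The series converges in $H$ in mean square.

\medskip
\noindent{\bf (H5)} ({\it Compatibility of the noise}) For all $\omega$,
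$t\in[0,T]$, $v\in V$ and $h\in(0,1]$,
\[
E'|X(t,v)|_V^p\le KU(v),\qquad
E'\,\Gamma\big(v,\sqrt h\,X(t,v)\big)\le Kh^{2\nu}U(v).
\]

\begin{Th}\label{main2}
Assume {\rm(H1)--(H5)}. Then for all sufficiently large $m$
\[
E\max_{0\le j\le m}|u(t_j)-u_j|^2+E\int_0^T\rho^2(u(t),u_{i+1})\,dt
\le C\tau^{2\nu}.
\]
\end{Th}

\begin{proof}
Let $(z_i)$ be the solution of the scheme \eqref{scheme} started from $z_0$,
and let $g=B^i(z_i)$ on $I_i$. Then \eqref{zi} holds, $R_2=0$, and
$E\int_0^T\|g\|^2dt\le C$ by Lemma \ref{apriori}.

Let $X_i=\sum_k\xi_kB^i_k(z_i)$. Thus $X_0=0$, and for $i\ge1$ the vector
$X_i$ is the average of $X(s,z_i)$ over $s\in I_{i-1}$. By (H5), the
convexity of $\Gamma(z_i,\cdot)$ and Jensen's inequality,
\begin{equation}\label{Xi}
E'|X_i|_V^p\le KU(z_i),\qquad
E'\,\Gamma(z_i,\sqrt h\,X_i)\le Kh^{2\nu}U(z_i),\quad 0\le h\le1 .
\end{equation}
Conditionally on $\cF_{t_i}$, the vector $\Delta N_i$ has the law of
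$\sqrt\tau X_i$. By \eqref{bridge}, $n(t)$ has the conditional law of
$\sqrt{\tau\theta(1-\theta)}\,X_i$. Hence \eqref{adm} holds and, since
$4\tau\le1$,
\[
E\,\Gamma(z_i,2\Delta N_i)\le C\tau^{2\nu}EU(z_i).
\]

Estimate \eqref{Xi} concerns $\Gamma$ only at the point $z_i$. We therefore
choose in \eqref{split}
\[
n_1=0,\qquad n_2=\frac{n}{1-\theta+\tau},\qquad n_3=\tau n_2 .
\]
The conditional law of $n_2(t)$ is that of $\sqrt h\,X_i$, where
\[
h=\frac{\tau\theta(1-\theta)}{(1-\theta+\tau)^2}\le1,\qquad
(1-\theta)h\le\tau .
\]
As $2\nu\le1$, we have $(1-\theta)h^{2\nu}\le\tau^{2\nu}$. So \eqref{Xi}
gives
\[
(1-\theta)E\,\Gamma(z_i,n_2(t))\le K\tau^{2\nu}EU(z_i),\qquad
E|n_3(t)|_V^p\le K\tau^pEU(z_i).
\]
By Lemma \ref{apriori} it follows that $\Theta\le C\tau^{2\nu}$, and
Proposition \ref{key} finishes the proof.
\end{proof}

\begin{rk}
In the setting of Lemma \ref{three}(b), the second part of (H5) reads
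\[
E'\Phi\big(v+\sqrt h\,X(t,v)\big)-\Phi(v)\le Ch^{2\nu}U(v).
\]
For $\nu=1/2$ this is a derivative-free bound on the It\^o correction of the
energy. Bounds on that correction are used by Gess \cite{Ge} to construct
strong solutions. For $\nu=1/4$ the second part of (H5) follows from the
first, because
\[
\Gamma(w,n)\le\la n,\Phi'(w+n)-\Phi'(w-n)\ra
\le C|n|_V\big(\eta+|w|_V^p+|n|_V^p\big)^{1/q}.
\]
Thus no further smoothness of $\Phi$ is needed for the order $1/4$, as in
the finite dimensional result of \cite{EKKL}.
\end{rk}

\section{Examples}

\subsection{Quasilinear stochastic PDEs}
Take $H=L_2(\RR^d)$, $V=W^1_2(\RR^d)$ and the equation
\[
du=\big(Lu+F(t,x,\nabla u,u)\big)dt
+\sum_{k=1}^{d_1}\big(M_ku+G_k(t,x,u)\big)dW^k
\]
of \cite[Section 4]{GM2}. Here $L$ is a second order operator in divergence
form, and the $M_k$ are of first order. Impose Assumptions (A1)--(A5) of that
paper with $l=1$. Thus the equation is stochastically parabolic, the
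coefficients of $L$ and $M_k$ are bounded together with their first
derivatives in $x$, and $E|u_0|_V^2<\infty$. The functions $F$ and $G_k$ have
bounded derivatives in the unknown, and $\nabla_xG_k$ grows at most linearly
in it, with square integrable free terms.

By \cite[Theorem 4.3(i)]{GM2} these assumptions give
$E\int_0^T|u|_{W^2_2}^2dt<\infty$, so the right side of \eqref{iff} holds. If
the coefficients satisfy the time regularity in (H3) and (L) with $\nu=1/2$,
then Corollary \ref{cor} gives $\cE(\tau)\le C\tau$. For the same order,
\cite[Theorem 4.7]{GM2} allows a drift which is only measurable in time, but
it needs $u_0\in W^2_2$, two derivatives of the coefficients,
differentiability of $F$ in $x$, and $G_k$ independent of $u$.

If $M_k=0$, then $\sum_k|B_k(t,v)|_V^2\le CU(v)$, and the right side of
\eqref{iff} follows from Theorem \ref{exist} alone. In this case $Lu$ may be
replaced by $\operatorname{div}a(x,\nabla u)$, where $a(\cdot,0)\in L_2$ and
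$a$ is uniformly Lipschitz and strongly monotone in its second variable. The
order is still $1/2$, although $a$ is only measurable in $x$.

\subsection{Degenerate and singular stochastic PDEs}
Let $\cO\subset\RR^d$ be any bounded open set, $1<p<\infty$ and
$\kappa\ge0$. For $a$ in a Euclidean space put
\[
\phi(a)=\int_0^{|a|}(\kappa+s)^{p-2}s\,ds,\qquad
S(a)=(\kappa+|a|)^{(p-2)/2}a .
\]
It is known, see \cite{DE} or \cite[Section 2.3]{DHW}, that the quantities
\[
(\phi'(a)-\phi'(b))\cdot(a-b),\qquad|S(a)-S(b)|^2,\qquad
(\kappa+|b|+|a-b|)^{p-2}|a-b|^2
\]
are bounded by constant multiples of one another. Integrating along the
segment from $b$ to $a$, we deduce
\begin{equation}\label{breg}
\phi(a)-\phi(b)-\phi'(b)\cdot(a-b)\ge c|S(a)-S(b)|^2 .
\end{equation}
By convexity, the second difference
$\gamma(a,y)=\phi(a+y)+\phi(a-y)-2\phi(a)$ satisfies
\[
\gamma(a,y)\le(\phi'(a+y)-\phi'(a-y))\cdot y
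\le C(\kappa+|a|+|y|)^{p-2}|y|^2 .
\]
Hence, for a centred Gaussian vector $Y$ with $E'|Y|^2=s^2>0$ and for
$h\le1$,
\begin{equation}\label{gauss}
E'\gamma(a,\sqrt h\,Y)\le
\begin{cases}
Ch(\kappa+|a|+s)^p,&p\ge2,\\
C\min\{h(\kappa+|a|)^{p-2}s^2,\ h^{p/2}s^p\},&p<2.
\end{cases}
\end{equation}

Consider first the $p$-Laplace equation with zero boundary values,
\begin{equation}\label{plap}
du=\operatorname{div}\big((\kappa+|\nabla u|)^{p-2}\nabla u\big)dt
+\sum_kG_k(x,u)\,dW^k,
\end{equation}
in $H=L_2(\cO)$ and $V=W^{1,p}_0(\cO)\cap H$. Let
$G_k\in C^1(\RR^d\times\RR)$, let $G_k(x,0)=0$ for $x\in\partial\cO$, and
suppose that
\[
\sum_k\big(|G_k(x,r)|^2+|\nabla_xG_k(x,r)|^2\big)\le K(1+r^2),\qquad
\sum_k|\partial_rG_k(x,r)|^2\le K .
\]

\begin{Th}\label{thplap}
Let $u_0$ be $\cF_0$-measurable with $E(|u_0|^2+|u_0|_V^p)<\infty$. Suppose
that $p\ge2$, or that $\kappa>0$, or that the $G_k$ do not depend on $x$.
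Then for large $m$ the scheme \eqref{scheme} for \eqref{plap} satisfies
\[
E\max_{j\le m}|u(t_j)-u_j|_{L_2}^2
+E\int_0^T|S(\nabla u(t))-S(\nabla u_{i+1})|_{L_2}^2\,dt\le C\tau .
\]
In the remaining case the estimate holds with $\tau^{p/2}$ in place of $\tau$.
\end{Th}

\begin{proof}
Let $\Phi(v)=\int_\cO\phi(\nabla v)\,dx$ and
$\rho(u,v)=|S(\nabla u)-S(\nabla v)|_{L_2}$. The operator $B$ is Lipschitz on
$H$. Moreover $\phi'(a)\cdot a\ge c|a|^p-C$ and
$|\phi'(a)|\le C(1+|a|^{p-1})$. Together with \eqref{breg} and Lemma
\ref{three}(b), this gives (H1)--(H4), where
$\Gamma(w,n)=\int_\cO\gamma(\nabla w,\nabla n)\,dx$.

For $v\in C_0^\infty(\cO)$ the function $G_k(\cdot,v)$ is $C^1$ and vanishes
on $\partial\cO$, so it belongs to $V$. By approximation and weak compactness
the same is true for all $v\in V$. At almost every $x$, the vector
$Y=\sum_k\xi_k\nabla(G_k(\cdot,v))(x)$ is Gaussian with
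\[
s^2\le C\big(1+|v(x)|^2+|\nabla v(x)|^2\big).
\]
If the $G_k$ do not depend on $x$, then $s^2\le C|\nabla v(x)|^2$. By Fubini's
theorem and the equivalence of Gaussian moments, the series for $X(v)$
converges in $V$ in the $p$-th mean, and $E'|X(v)|_V^p\le CU(v)$.

Now integrate \eqref{gauss} over $\cO$, with $a=\nabla v(x)$. For $p\ge2$ the
integrand is at most $Ch(1+|v(x)|^p+|\nabla v(x)|^p)$. For $p<2$, if
$\kappa>0$ or the $G_k$ do not depend on $x$, it is at most
$Ch(1+|v(x)|^2+|\nabla v(x)|^p)$. So (H5) holds with $\nu=1/2$. In the
remaining case the bound $Ch^{p/2}s^p$ gives (H5) with $\nu=p/4$. It remains
to apply Theorem \ref{main2}.
\end{proof}

Consider next the porous media ($p>2$) or fast diffusion ($p<2$) equation
\begin{equation}\label{pme}
du=\Delta(|u|^{p-2}u)\,dt+\sum_k(b_ku+c_k)\,dW^k
\end{equation}
with zero boundary values, where $p>1$ and $p\ge2d/(d+2)$. Here $H$ is the
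dual of $W^{1,2}_0(\cO)$, $V=L_p(\cO)$ and
$\la w,A(v)\ra=-\int_\cO|v|^{p-2}vw\,dx$. We take $\kappa=0$ in $\phi$ and
$S$, and assume that
\[
\sum_k|b_k|_{W^{1,\infty}}^2<\infty,\qquad
\Big(\sum_kc_k^2\Big)^{1/2}\in L_p(\cO).
\]

\begin{Th}
Let $u_0$ be $\cF_0$-measurable with $E(|u_0|^2+|u_0|_V^p)<\infty$. Suppose
that $p\ge2$ or that all $c_k$ vanish. Then for large $m$ the scheme
\eqref{scheme} for \eqref{pme} satisfies
\[
E\max_{j\le m}|u(t_j)-u_j|_H^2
+E\int_0^T|S(u(t))-S(u_{i+1})|_{L_2}^2\,dt\le C\tau .
\]
In the remaining case the estimate holds with $\tau^{p/2}$ in place of $\tau$.
\end{Th}

\begin{proof}
Multiplication by $b_k$ has norm at most $C|b_k|_{W^{1,\infty}}$ on
$W^{1,2}_0$, hence also on $H$. So $B$ is Lipschitz on $H$. We argue as for
Theorem \ref{thplap}, with $\Phi(v)=\int_\cO\phi(v)\,dx$ and
$\rho(u,v)=|S(u)-S(v)|_{L_2}$. This time \eqref{gauss} is used with $a=v(x)$
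and $s\le C|v(x)|+(\sum_kc_k^2(x))^{1/2}$. It gives (H5) with $\nu=1/2$ if
$p\ge2$ or all $c_k$ vanish, and with $\nu=p/4$ otherwise.
\end{proof}

\subsection{Equations with slow convergence}\label{slow}
The lower estimate in Theorem \ref{main} comes from the error in $V$. The
next example shows that roughness of the noise can slow down the convergence
in $H$ at a single time just as much.

Let $T=1$, $H=\ell_2\times\ell_2$ and $|(x,y)|_V^2=\sum_{j\ge1}(2^jx_j^2+y_j^2)$.
For $b\in\ell_2$ and one Wiener process $W$, consider
\[
dx_j=-2^jx_j\,dt+b_j\,dW,\qquad dy_j=2^{j/2}|x_j|\,dt,\qquad u(0)=0,
\]
where $u=(x,y)$. Conditions (H1)--(H3) and (L) hold with $\nu=1/2$, by
Young's inequality. Let $2^j\tau\ge8$. Both $x_j(t)$ and its approximations
$x_{j,i}$ are centred Gaussian variables. For $t\ge\tau$ and all $i$,
\begin{gather*}
2^jEx_j(t)^2=\tfrac12b_j^2\big(1-e^{-2^{j+1}t}\big)\ge0.49\,b_j^2,\\
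2^jEx_{j,i}^2\le\frac{2^j\tau b_j^2}{(1+2^j\tau)^2-1}\le0.1\,b_j^2 .
\end{gather*}
Hence $E(y_j(1)-y_{j,m})\ge\sqrt{2/\pi}\,(0.7(1-\tau)-0.32)|b_j|\ge c|b_j|$
for $\tau\le1/4$, and therefore
\[
E|u(1)-u_m|^2\ge c\sum_{j:\,2^j\tau\ge8}b_j^2 .
\]
The right side can tend to zero arbitrarily slowly. So the conditions of
\cite{GM2} on the data do not by themselves imply any rate. For
$b_j=2^{-\alpha j}$ with $0<\alpha<1/2$, both this sum and $\cK(\tau)$ are of
exact order $\tau^{2\alpha}$. By Theorem \ref{main}, so is $E|u(1)-u_m|^2$.

Finally, the functions $x_j(t)=2^{-j/2}b_j\sin(2^jt)$ solve a deterministic
equation $x_j'=-2^jx_j+F_j(t)$ in which $F$ is bounded in $V^*$. Here
$\cK(\tau)=0$, while $\cD(\tau)\ge c\sum_{2^j\tau\ge8}b_j^2$. Thus the time
regularity of $A$ cannot be omitted from Theorem \ref{main}.

\end{document}
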